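\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{paralist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\lab}{lab}
\DeclareMathOperator{\val}{val}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Ex}{\mathbb{E}}

\title{A Polynomial-Time Approximation Scheme for Bend Minimization in the Kandinsky Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that bend minimization for plane graphs in the Kandinsky model has a polynomial-time approximation scheme. The problem is NP-complete, and the best ratio known in polynomial time was~2, obtained in 2003. Our result follows from a general theorem on minimum-cost flows in planar networks. If $k$ arcs have bounded capacities and arbitrary bounded cost functions, and all other arcs have convex costs, then a feasible flow of cost at most $\OPT+\eps k$ can be found in polynomial time. The error does not depend on the size of the network.
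\end{abstract}

\section{Introduction}

In an orthogonal drawing, edges are chains of horizontal and vertical segments, and the usual goal is to use few bends. For plane graphs of maximum degree~4, Tamassia~\cite{tam} solved this problem with a minimum-cost flow. The Kandinsky model of Fößmeier and Kaufmann~\cite{fk} removes the degree bound by drawing vertices as boxes of equal size, so that several edges can leave on the same side.

Bend minimization in this model was at first believed to be a flow problem as well. Eiglsperger~\cite{eig} found an error in the reduction and gave a 2-approximation. Barth, Mutzel, and Y{\i}ld{\i}z~\cite{bmy} gave another algorithm with the same ratio. Bertolazzi et al.~\cite{bdd} optimize exactly in a restricted model, which may need more bends. Bläsius, Brückner, and Rutter~\cite{bbr} finally proved that the problem is NP-complete and solved it exactly in $2^{O(\sqrt n\log n)}$ time. This leaves the question of how close to the optimum one can get in polynomial time. To our knowledge, no ratio below~2 has been published.

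The standard tool for approximation in planar graphs is Baker's layering~\cite{baker}. Angelini et al.~\cite{acd} recently gave an approximation scheme for another way of drawing high-degree graphs, where one minimizes the number of non-orthogonal faces. There are also general schemes for planar labeling problems, for maximizing nonnegative objectives~\cite{flm} and for minimizing over a fixed label set under a monotonicity-like condition~\cite{mwz}. Bend minimization presents two further obstacles. First, the optimum can be far smaller than the graph, so we cannot pay for the edges of a layer. Second, bends interact through a flow over long distances. Solutions for two parts of the graph may disagree by an unbounded amount on their common boundary.

\paragraph{Contribution and Outline.}
We give a deterministic algorithm that computes a Kandinsky drawing with at most $(1+\eps)\OPT$ bends in $n^{\mathrm{poly}(1/\eps)}$ time, for every plane graph (Theorem~\ref{thm:kandinsky}). The hardness result of~\cite{bbr} excludes a fully polynomial scheme unless $\mathrm P=\mathrm{NP}$. Most of the proof concerns planar flow networks in which some arcs have non-convex costs (Theorem~\ref{thm:flow}).

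By planar duality, a flow is an assignment of integer heights to the faces of the network. Section~\ref{sec:bounded} overcomes the first obstacle for heights of bounded range. The algorithm alternately cuts the graph and guesses heights along paths. Each round raises a convex lower bound on the optimum, which limits the number of rounds to a constant. Section~\ref{sec:flows} overcomes the second obstacle. It finds a function that is within bounded distance of a nearly optimal solution. Section~\ref{sec:kandinsky} reduces bend minimization to the flow problem.

Several ingredients come from elsewhere. Alternating layerings with deletions for a bounded number of rounds is the idea of Dvořák's Baker game~\cite{dvorak}. Lemma~\ref{lem:tighten} is a quantitative form of the comparison arguments of Topkis~\cite{topkis} and Kovtun~\cite{kovtun}. We use the ellipsoid method in the round-or-cut style of Carr et al.~\cite{cflp}. Lemma~\ref{lem:mix} is a discrete version of the laminates used in the calculus of variations~\cite{dac}.

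\section{Preliminaries}

\subsection{Kandinsky Representations}

Let $G$ be a simple plane graph. We assume that it is connected, as components can be drawn separately. We use the description of Kandinsky representations in~\cite[Section~2.2]{bbr}, grouped by vertices.

Let $v$ have the edges $e_1,\dots,e_d$ in cyclic order, and let \emph{angle $i$} lie between $e_i$ and $e_{i+1}$. A \emph{configuration} of $v$ consists of integers $\alpha_i\ge0$ with sum~4 and of values $t_i\in\{-1,0,1\}$ such that
\begin{equation}\label{eq:zero}
\alpha_i=0\quad\Longrightarrow\quad t_i=-1\ \text{ or }\ t_{i+1}=1 .
\end{equation}
Angle $i$ measures $\alpha_i\cdot90^\circ$. If $t_i\ne0$, then $e_i$ has a \emph{close bend} at $v$, with rotation $t_i$ on the side of angle $i$ and $-t_i$ on the other side. The \emph{effective angles} are $\beta_i=\alpha_i+t_{i+1}-t_i$.

A \emph{Kandinsky representation} consists of a configuration for each vertex and an integer \emph{center rotation} $\rot_f(e)$ for each side of each edge, with opposite values on the two sides. Every face $f$ must satisfy
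\begin{equation}\label{eq:face}
\sum_{\text{angles in }f}(2-\beta)+\sum_{\text{edge sides in }f}\rot_f(e)=4 ,
\end{equation}
with $-4$ on the right for the outer face. The number of bends is the number of close bends plus the sum of the absolute center rotations of the edges. These representations describe exactly the Kandinsky drawings without empty faces~\cite{fk,bbr}.

\subsection{Height Functions}

Let $H=(U,E)$ be a graph with arbitrarily oriented edges. For $h\colon U\to\mathbb R$ and $e=(u,v)$ let $\nabla_eh=h(v)-h(u)$. A \emph{height function} is an integer-valued function on $U$. We write $\wedge$, $\vee$, and $\med$ for the pointwise minimum, maximum, and median, $w\cdot h$ for $\sum_vw(v)h(v)$, and $w(A)$ for $\sum_{v\in A}w(v)$. For height functions $a\le b$, the \emph{box} $[a,b]$ is the set of height functions between them. For a path $P$ let $\var(h,P)=\sum_{e\in P}|\nabla_eh|$.

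A \emph{convex cost} is a convex function on a finite interval of integers, given by a table of rationals. We interpolate it linearly and set it to $\infty$ outside the interval. For convex costs $\varphi_e\ge0$ let $C(h)=\sum_e\varphi_e(\nabla h)$, where $\varphi_e(\nabla h)$ abbreviates $\varphi_e(\nabla_eh)$. We use three standard facts.
\begin{compactenum}[(F1)]
\item The sum of $C$ and arbitrary functions of single heights is submodular. It can be minimized over a box by a minimum cut, in time polynomial in the input size and the side lengths of the box~\cite{ish}.
\item If $h$ is built from $h_1,\dots,h_k$ with $\wedge$ and $\vee$, then $\nabla_eh$ lies between the smallest and the largest $\nabla_eh_i$. Thus $\varphi_e(\nabla h)\le\sum_i\varphi_e(\nabla h_i)$.
\item For a real function $g$ and $\xi$ uniform in $[0,1)$, we have $\Ex\,\varphi_e(\nabla\lfloor g+\xi\rfloor)=\varphi_e(\nabla g)$. There are at most $|U|+1$ different roundings.
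\end{compactenum}

A \emph{relaxed solution} is a pair $(g,y)$ of a real function $g$ and edge lengths $y_e\ge|\nabla_eg|$. It defines the intervals
\[
J_e=\bigl[(\nabla_eg-y_e)/2,\ (\nabla_eg+y_e)/2\bigr].
\]
Let $c_e$ be the sum of the values of $\varphi_e$ at the two ends of $J_e$. Then $c_e$ is convex and piecewise linear in $(g,y)$, and $\varphi_e\le c_e$ on $J_e$. A height function $h$ gives the relaxed solution $(h,|\nabla h|)$, for which $\sum_ec_e=C(h)+C(0)$.

\subsection{Cutting Planes and Padded Partitions}

\begin{lemma}\label{lem:ellipsoid}
Let $Y\subseteq[-L,L]^n$ be a rational polytope with a polynomial-time separation algorithm. Suppose that a procedure, queried at $y\in Y$, either stops or returns an affine function $\ell$ with coefficients in $[-L,L]$ and $\ell(y)\le-1/L$. With polynomially many queries and polynomial additional time, we can either make it stop, or obtain answers $\ell_1,\dots,\ell_k$ with $\min_i\ell_i<0$ everywhere on~$Y$.
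\end{lemma}
\begin{proof}
Round each answer $\ell$ to a function $\ell'$ of polynomial encoding length with $|\ell-\ell'|\le1/(4L)$ on the cube. The query violates $\ell'\ge-1/(2L)$. Run the ellipsoid method~\cite{gls} with these inequalities and those of $Y$. Unless the procedure stops, every point is cut off. Hence, after polynomially many steps, the inequalities found have no common solution in~$Y$.
\end{proof}

We also need the decomposition of Klein, Plotkin, and Rao~\cite{kpr}; see also~\cite{ft}. It is usually stated for a random partition. The construction consists of a constant number of layerings with random offsets, and choosing the best offset in each gives the following form.

\begin{lemma}\label{lem:kpr}
Given a planar graph with nonnegative edge lengths, node weights $\omega\ge0$, and $0<t\le\Delta$, one can compute in polynomial time a partition of the nodes with the following properties. Nodes in the same part have distance at most $\Delta$ in the graph. The nodes whose ball of radius $t$ is not contained in one part have an $O(t/\Delta)$ fraction of the total weight.
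\end{lemma}

\section{Heights of Bounded Range}\label{sec:bounded}

In this section $H$ is a plane graph, and we minimize $F=C+R$ over the height functions with values in $[-B,B]$, for an integer $B\ge1$. We assume $C(0)<\infty$. The function $R$ is a sum of \emph{terms}. Each term is an arbitrary finite nonnegative function of the height of one node or of the heights of two adjacent nodes. The \emph{weight} $w(v)$ is the sum of the maxima of the terms involving $v$. Thus
\begin{equation}\label{eq:lip}
R(h')-R(h)\le w(\{v: h'(v)\ne h(v)\})\le w\cdot|h'-h| .
\end{equation}
Let $W=w(U)$ and $\Gamma=W+C(0)$, and let $h^*$ be optimal. Then $F(h^*)\le F(0)\le\Gamma$. Our goal is an additive error of $\eta\Gamma$. We may assume that $H$ is connected. We first describe three building blocks and then combine them.

\subsection{Cheap Cuts}

A \emph{cut} of a connected graph $K$ consists of height functions $p\le q$, a set $X$ of nodes on which $p=q$, and a rooted spanning tree $S$. We require that a path in $S$ towards the root never returns to a component of $K-X$ after leaving it. For $v\notin X$, let $S_v$ be the part of the path from $v$ to the root that lies in the component of $v$. The \emph{zone} of the cut is the set $A\supseteq X$ of nodes with $p(v)>-B$ or $q(v)<B$.

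Forcing a solution to lie between $p$ and $q$ determines it on $X$ and does not affect it outside the zone. The next lemma finds a cheap cut for which the unknown solution changes rarely along the paths $S_v$. Let $D(\delta)=180B/\delta$.

\begin{lemma}\label{lem:cut}
Let $K$ be a connected graph with node weights $\omega,\nu\ge0$ and convex costs $\psi_e\ge0$ with sum $C_\psi$, where $C_\psi(0)<\infty$. Let $0<\delta<1$. In time polynomial in the input size, $B$, and $1/\delta$, one can compute a list of cuts with the following property. For every height function $h$ with values in $[-B,B]$ and $C_\psi(h)<\infty$, some cut in the list satisfies
\begin{align}
\omega(A)+\sum_{e\text{ meets }A}\bigl(\psi_e(\nabla p)+\psi_e(\nabla q)\bigr)&\le\delta\bigl(\omega(K)+C_\psi(h)+C_\psi(0)\bigr),\label{eq:cheap}\\
\sum_{v\notin X}\nu(v)\var(h,S_v)&\le D(\delta)\,\nu(K).\label{eq:light}
\end{align}
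\end{lemma}
\begin{proof}
We may assume $\nu(K)=1$. By trying $0$ and polynomially many powers of two, we may also assume that we know a number $\tau$ between $C_\psi(h)+C_\psi(0)$ and twice this value. Let $Y$ be the polytope of relaxed solutions with $|g|\le B$, $y\le2B$, and $\sum_ec_e\le\tau$, where $c_e$ refers to $\psi_e$. It contains $(h,|\nabla h|)$.

We construct a cut for a given $(g,y)\in Y$. Let $S$ be a shortest-path tree for the lengths $y$, and let $d(v)$ be the distance from its root. Put $m=\lceil8/\delta\rceil$. For an offset $j\in\{1,\dots,m\}$, call the numbers $10B(j+im)$, $i\in\mathbb Z$, \emph{levels}. Let $d_j(v)$ be the distance from $d(v)$ to the nearest level. Define
\[
\rho=\max(0,d_j-B),\qquad p=\Bigl\lfloor\frac{g-\rho}2+\xi\Bigr\rfloor,\qquad q=\Bigl\lfloor\frac{g+\rho}2+\xi\Bigr\rfloor ,
\]
and $X=\{v:\rho(v)=0\}$. Edges have length at most $2B$, so each component of $K-X$ lies between two consecutive levels. As $d$ does not increase towards the root, we have a cut, and every $S_v$ has length $y(S_v)\le10Bm\le D(\delta)/2$.

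If $\rho(v)\ge3B$, then $v\notin A$. Hence $A\subseteq A_j=\{v:d_j(v)<4B\}$, and the sets $A_j$ are disjoint. Since $|\nabla_e\rho|\le y_e$, the gradients of $(g\pm\rho)/2$ lie in $J_e$. By (F3), the average of the left side of~\eqref{eq:cheap} over $j$ and $\xi$ is at most $(\omega(K)+4\tau)/m$. The best choice of $j$ and $\xi$ thus satisfies~\eqref{eq:cheap}.

Add this cut to the list and return $\ell(g',y')=\sum_{v\notin X}\nu(v)y'(S_v)-D(\delta)$, which is at most $-1$ at $(g,y)$. By Lemma~\ref{lem:ellipsoid}, after polynomially many queries one of the answers is negative at $(h,|\nabla h|)$. Its cut satisfies~\eqref{eq:light}.
\end{proof}

\subsection{Tightening a Box}

A \emph{penalty} is a function $\Pi(h)=\sum_v\Pi_v(h(v))$ with $\Pi_v\ge0$. Given a penalty, let $C'=C+\Pi$ and $F'=F+\Pi$. The \emph{potential} of a box $\mathcal B$ is
\[
\Lambda(\mathcal B)=\min_{x,x'\in\mathcal B}\Psi(x,x'),\qquad\text{where }\Psi(x,x')=C'(x)+C'(x')+w\cdot(x-x').
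\]
In other words, we replace $R$ once by the strongest downward force it can exert and once by the strongest upward force. By (F1), a minimizing pair can be computed. Passing to $(x\wedge x',x\vee x')$, we always take it with $x\le x'$.

Let $\mathcal B'\subseteq\mathcal B$ be a box of finite potential with minimizing pair $(a',b')$. To \emph{tighten $\mathcal B$ within $\mathcal B'$} means to replace $\mathcal B$ by $[a',b']$. The new potential is $\Lambda(\mathcal B')$.

\begin{lemma}\label{lem:tighten}
Let $h\in\mathcal B$ have finite cost and let $h'=\med(a',h,b')$. Then $F'(h')\le F'(h)+\Lambda(\mathcal B')-\Lambda(\mathcal B)$. If $h\in\mathcal B'$, then $F'(h')\le F'(h)$.
\end{lemma}
\begin{proof}
Apply submodularity to $h$ and $b'$, and then to $h\wedge b'$ and $a'$. This gives
\[
C'(h')+C'(h\wedge a')+C'(h\vee b')\le C'(h)+C'(a')+C'(b').
\]
Moreover, $|h'-h|=(a'-h\wedge a')+(h\vee b'-b')$. With~\eqref{eq:lip} we obtain
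\[
F'(h')-F'(h)\le\Psi(a',b')-\Psi(h\wedge a',h\vee b').
\]
The first value on the right is $\Lambda(\mathcal B')$. The second is at least $\Lambda(\mathcal B)$, and at least $\Lambda(\mathcal B')$ if $h\in\mathcal B'$.
\end{proof}

\subsection{Rungs and Sectors}

Let $K$ be a connected plane graph, and let $Z$ be a set of nodes on a common face. Consider a cut of $K$ and a component $K'$ of $K-X$. We call the paths $S_v$ with $v\in Z\cap K'$ the \emph{rungs} of $K'$.

\begin{lemma}\label{lem:rungs}
One can compute a cyclic order of the rungs, and for each ordered pair $(P,P')$ of rungs a set of nodes and edges of $K'$, its \emph{sector}, such that the following holds for any $m\ge1$ rungs $P_1,\dots,P_m$ in cyclic order, with $P_{m+1}=P_1$.
\begin{compactenum}[(a)]
\item The rungs $P_i$ containing a given node or edge are cyclically consecutive.
\item The sectors of the pairs $(P_i,P_{i+1})$ partition the nodes and edges on none of the $P_i$. An edge in the sector of $(P_i,P_{i+1})$ has its ends in this sector or on $P_i\cup P_{i+1}$.
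\end{compactenum}
\end{lemma}
\begin{proof}
Add a node $o$ in the common face and join it to $Z$. If $K'$ contains the root of $S$, call it $z$. Otherwise, the nodes outside $K'$ on the tree paths from $K'$ to the root form a connected set, which we contract to a node $z$. Each rung extends to a path from $o$ to $z$. Order these paths by their edges at $o$.

The union of $m$ such paths is a tree together with $m$ edges to $o$. It has $m$ faces, each incident to $o$, so each face has exactly one angle at $o$. The rest of its boundary is a walk in the tree that can turn back only at $z$. Hence the face at the angle from $P_i$ to $P_{i+1}$ is bounded by these two paths, and it is also a face of their union alone. Let the sector consist of the nodes and edges of $K'$ in this face. This proves~(b).

Two paths through a node $u$ contain a cycle consisting of $o$ and descendants of $u$. Paths avoiding $u$ meet this cycle only in $o$. They all end in $z$, so they lie on the same side of it. This proves~(a) for nodes. A tree edge of $K'$ lies on the same rungs as its lower end.
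\end{proof}

\subsection{The Algorithm}

Let $0<\eta\le1/11$ and
\[
D=D(\eta),\quad \kappa=\frac\eta D,\quad N=\Bigl\lceil\frac B{\eta\kappa}\Bigr\rceil,\quad \delta=\frac\eta{ND},\quad k=\frac{D(\delta)}\delta .
\]
Note that $\kappa N\le D$. We describe a procedure that makes choices, and call a sequence of choices a \emph{run}.

The procedure maintains a box $[a,b]$, a penalty $\Pi$, and a set of \emph{fixed} nodes, on which $a=b$. The other nodes are \emph{free}, and the components they induce are the \emph{pieces}. It also maintains a rooted forest $T\subseteq H$ on some free nodes, which are called \emph{live}. The \emph{leash} of a live node is its path to its root. Let $s(v)$ be the weight of the subtree of $T$ at $v$; subtrees of weight~0 are always deleted. We keep the invariant that \emph{in each piece, the roots of $T$ lie on a common face of the piece}.

The potential $\Lambda$ of the current box is a constant plus independent contributions of the pieces. We can therefore tighten in one piece without touching the others. Runs in which $\Lambda$ becomes infinite are discarded.

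To \emph{apply} a cut to a piece, we replace $a$ and $b$ on the piece by $\med(a,p,b)$ and $\med(a,q,b)$, and we fix the nodes of $X$. We always use Lemma~\ref{lem:cut} with
\[
\omega(v)=w(v)+\max\Pi_v+\sum_{e\ni v}\bigl(\varphi_e(\nabla a)+\varphi_e(\nabla b)\bigr).
\]

Initially $a=-B$, $b=B$, and $\Pi=0$. We choose a cut of $H$ from the list for $\psi=\varphi$, $\nu=w$, and precision $\eta$, apply it, and set $T=S-X$. A piece now has a single root, or its roots are adjacent to a connected set outside it. Thus the invariant holds. Then we perform $N$ \emph{rounds}. In a round, each piece $K$ is treated as follows.

\begin{enumerate}
\item \textbf{Tighten.} Tighten the box within itself.

\item \textbf{Cut.} Let $\psi_e(x)=\varphi_e(x)+s(v)|x|$ if $e$ joins a node $v$ to its parent in $T$, and $\psi_e=\varphi_e$ otherwise. Let $Z$ be the set of roots of $T$ in $K$, and let $\nu=s$ on $Z$ and $\nu=0$ elsewhere. Choose a cut of $K$ from the list for precision $\delta$ and apply it.

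\item \textbf{Guess.} In each component of $K-X$, choose a set of rungs. Choose integer \emph{labels} $\lab(v)\in[-B,B]$ for their nodes that change at most $k$ times along each chosen rung. Fix each of these nodes to $\med(a(v),\lab(v),b(v))$.

A live node that is still free stays live if and only if its leash contains a fixed node and the first such node is on a chosen rung. In this case it inherits the label of that node, and its leash now ends just before that node. Otherwise it \emph{dies}.

\item \textbf{Advance.} In each new piece, traverse $T$ from the roots downwards. Process a node $v$ if all its proper ancestors have been frozen in this step, as follows. Let $\pi_v=\med(a(v),\lab(v),b(v))$, and let $\mathcal B'$ be the current box $\mathcal B$ restricted to $h(v)=\pi_v$. The \emph{price} of $v$ is
\[
x_v=\bigl(\Lambda(\mathcal B')-\Lambda(\mathcal B)\bigr)/s(v).
\]
If the prices on the leash of $v$ sum to at most $\kappa$, then \emph{freeze} $v$: tighten within $\mathcal B'$ and fix $v$. Otherwise \emph{penalize} $v$: add $\kappa s(v)$ to $\Pi_v$ at all values other than $\pi_v$. At the end, remove the frozen nodes from $T$.
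\end{enumerate}

The node $o$ from Lemma~\ref{lem:rungs}, the chosen rungs, and the frozen nodes form a connected set. It is disjoint from the new pieces and adjacent to all new roots, so the invariant is preserved. After the last round, the procedure outputs a minimizer of $C$ over the box. All computations, including tie-breaking, are done separately in each piece.

\begin{lemma}\label{lem:bestrun}
For an input of size $n$, a run whose output minimizes $F$ can be found in $n^{\mathrm{poly}(B/\eta)}$ time.
\end{lemma}
\begin{proof}
What happens in a piece depends only on its own data and on the heights of its fixed neighbors, and no summand of $F$ involves two pieces. We thus optimize each piece recursively, with recursion depth $N$. All cuts in a list can be tried, so only Step~3 needs an argument.

A rung has $(nB)^{O(k)}$ admissible labelings. We try the empty set of rungs, and every choice of a first labeled rung $P_1$. Consider two consecutive labeled rungs. By Lemma~\ref{lem:rungs}(b), they determine the pieces in their sector and all data for Step~4 there. Hence the best cost of the sector is found by recursion. By Lemma~\ref{lem:rungs}(a), labelings that agree for all cyclically consecutive rungs agree globally. Also, the nodes and edges of $P_{i+1}$ that lie on no earlier rung are those not on $P_i\cup P_1$. The total cost is therefore a sum of contributions, each depending only on $P_1$ and two consecutive labeled rungs. The best sequence is a shortest path in an acyclic graph of size $(nB)^{O(k)}$. Each call thus makes $(nB)^{O(k)}$ recursive calls, and all numbers have polynomial length.
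\end{proof}

\begin{lemma}\label{lem:goodrun}
Some run has an output of cost at most $F(h^*)+21\eta\Gamma$.
\end{lemma}
\begin{proof}
Always choose a cut satisfying~\eqref{eq:cheap} and~\eqref{eq:light} for $h^*$. In Step~3, choose all rungs $P$ with $\var(h^*,P)\le k$ and label them with $h^*$. Let $T_t$ denote the initial leash of a node $t$. Later leashes of $t$ are subpaths of it, and by~\eqref{eq:light}
\begin{equation}\label{eq:leash}
\sum_tw(t)\var(h^*,T_t)\le DW .
\end{equation}

We follow the \emph{witness} $h=\med(a,h^*,b)$. When the box shrinks to $[a',b']$, the witness becomes $\med(a',h,b')$. We claim that $F'(h)\le F(h^*)+11\eta\Gamma$ at all times. By induction we may use $F'(h)\le2\Gamma$ for the current state, which gives
\begin{equation}\label{eq:range}
-2B\Gamma\le\Lambda\le\Psi(h,h)\le4\Gamma .
\end{equation}
Step~1 does not increase $F'(h)$, by Lemma~\ref{lem:tighten}. Step~3 does not change $h$.

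\emph{The cost of the cuts.} A cut changes $h$ only in its zone. By (F2), the cost of an edge of $K$ rises by at most the sum of its costs under $a$, $b$, $p$, and $q$. An edge to a previously fixed node costs at most $\varphi_e(\nabla a)+\varphi_e(\nabla b)$, by convexity. By the choice of $\omega$, the increase of $F'(h)$ is at most the left side of~\eqref{eq:cheap}. For the initial cut, this is at most $\eta(W+5C(0)+C(h^*))\le6\eta\Gamma$.

Now consider a round. After Step~1, $(a,b)$ is a minimizing pair, so $C(a)+C(b)\le\Lambda+2BW\le6B\Gamma$. The nodes penalized in one round have disjoint subtrees, so $\sum_v\max\Pi_v\le\kappa NW\le DW$. Summed over all pieces, $\omega(K)$ is thus at most $(1+D+12B)\Gamma$. By~\eqref{eq:leash}, $C_\psi(h^*)+C_\psi(0)$ sums to at most $(2+D)\Gamma$. Hence the left sides of~\eqref{eq:cheap} in one round sum to at most
\begin{equation}\label{eq:round}
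3\delta D\Gamma=3\eta\Gamma/N .
\end{equation}

\emph{The cost of Step~4.} If $h^*(v)=\lab(v)$, then $h(v)=\pi_v$, and processing $v$ does not increase $F'(h)$. Otherwise, the increase is at most $x_vs(v)$ if $v$ is frozen (Lemma~\ref{lem:tighten}) and at most $\kappa s(v)$ if it is penalized. We charge it to the nodes in the subtree of $v$, in proportion to their weights.

In one round, a node $t$ is charged at most $2\kappa w(t)$. It is charged only if $h^*$ changes on the part of $T_t$ between the rung node that supplied its label and the last processed node. These parts of $T_t$ are edge-disjoint for different rounds, since the next leash of $t$ ends at that last node. By~\eqref{eq:leash}, the charges of all rounds sum to at most $2\kappa DW\le2\eta\Gamma$. Together with the $6\eta\Gamma+3\eta\Gamma$ for the cuts, this proves the claim.

\emph{The weight that dies.} A node $t$ dies only if its leash meets $X$ or the rung at its root is not chosen. In the first case, either $t\in A$, or the leash leads from $X$, where $p=q$, to a first node outside $A$, where $p<q$. Then it has an edge meeting $A$ on which $p$ or $q$ changes, and $w(t)$ is part of the coefficient $s(v)$ of that edge. So the weight of these nodes is at most the left side of~\eqref{eq:cheap}. By~\eqref{eq:light} and the choice of $k$, the second case concerns weight at most $\delta W$ per round. With~\eqref{eq:round}, the weight that dies in all rounds is at most $4\eta\Gamma$.

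\emph{The weight that stays live.} The potential never decreases, as the box shrinks and the penalty grows. Freezing $v$ raises it by $x_vs(v)$. Penalizing $v$ raises it by at least $\min(x_v,\kappa)s(v)$, because every pair either lies in $\mathcal B'$ or pays the new penalty. Again distribute these amounts over the subtree of $v$. A node $t$ that is live after the round has a penalized node on its leash, up to which the prices sum to more than $\kappa$. So $t$ receives at least $\kappa w(t)$. By~\eqref{eq:range}, the nodes that are live after $N$ rounds have weight at most $6B\Gamma/(\kappa N)\le6\eta\Gamma$.

At the end, the free nodes thus have weight at most $10\eta\Gamma$. The output agrees with $h$ on all other nodes, and its convex cost is at most $C(h)$. The lemma follows from~\eqref{eq:lip} and the claim.
\end{proof}

Rescaling $\eta$ gives the following theorem.

\begin{theorem}\label{thm:bounded}
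For an input of size $n$, a height function with values in $[-B,B]$ and cost at most $F(h^*)+\eta(W+C(0))$ can be computed in $n^{\mathrm{poly}(B/\eta)}$ time.
\end{theorem}

\section{Planar Flows with Non-Convex Costs}\label{sec:flows}

Consider a planar network with integer supplies and demands that admits a feasible flow. Each arc $e$ must carry an integer from an interval $I_e$ of length $|I_e|$. Its cost function is $\varphi_e+f_e$, where $\varphi_e$ is convex and $f_e$ is arbitrary with values in $[0,w_e]$. Both are given by tables. The \emph{non-convexity} of the network is $\Omega=\sum_ew_e|I_e|$. We aim for an additive error of $O(\eps)\Omega$, and we assume that $1/\eps$ is a sufficiently large integer.

We first normalize the instance. If $|I_e|=0$, we drop the constant $f_e$. If $|I_e|>1/\eps$, we also drop $f_e$, and we split the now convex arc into parallel arcs with intervals of length~1. For these arcs we set $w_e=0$. The total error is at most $\eps\Omega$, and afterwards $\sum_ew_e\le\Omega$. If this sum is~0, the problem is convex. Otherwise we scale it to~1.

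Next we compute an optimal flow $x^0$ for the costs $\varphi_e$ and pass to reduced costs. This changes the costs of all feasible flows by the same constant, and lets us assume $\varphi_e\ge0=\varphi_e(x^0_e)$. The integer flows meeting the demands are exactly the flows $x^0+\nabla h$, for height functions $h$ on the dual graph $H=(U,E)$. After shifting the arguments by $x^0$, it remains to minimize
\[
F(h)=C(h)+\sum_ef_e(\nabla h)
\]
up to an error of $O(\eps)$, where $\varphi_e(0)=0$, $|I_e|\le1/\eps$, and $\sum_ew_e=1$. Let $h^*$ be optimal with $|h^*|\le|U|/\eps$. Then $F(h^*)\le F(0)\le1$. By trying multiples of $\eps$, we may assume that we know $\tau$ with $F(h^*)\le\tau\le F(h^*)+\eps$.

\subsection{Mixing Height Functions}

The average of several solutions can be much more expensive than the solutions themselves. However, we can stay close to the average by alternating between them in wide stripes.

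\begin{lemma}\label{lem:mix}
Let $h_1,\dots,h_k$ be height functions of finite cost, and let $j\ge1$ be an integer. There is a random height function $h$ with $|h-\frac1k\sum_ih_i|\le kj$ everywhere and $\Ex F(h)\le\frac1k\sum_iF(h_i)+k/(\eps j)$. The same holds in every subgraph of $H$.
\end{lemma}
\begin{proof}
Start with $h=h_1$. For $i=2,\dots,k$, mark the unit intervals between consecutive integers periodically: $j$ marked ones are followed by $(i-1)j$ unmarked ones, with a uniformly random offset. Let $\chi$ be the function with $\chi(0)=0$ that has slope~1 on the marked intervals and slope~0 elsewhere. Replace $h$ by $h+\chi\circ(h_i-h)$. As $|\chi(x)-x/i|\le j$, the result is within $j$ of $(1-\frac1i)h+\frac1ih_i$.

The values of $h_i-h$ at the ends of an edge $e$ enclose at most $1/\eps$ unit intervals. If there are none, the new gradient is $\nabla_eh=\nabla_eh_i$. Otherwise it is $(1-t)\nabla_eh+t\nabla_eh_i$, where $t$ is the marked fraction. We have $\Ex t=1/i$ and $\Pr[0<t<1]\le2/(\eps ij)\le1/(\eps j)$. Using convexity for $\varphi_e$, and the bound $w_e$ for $f_e$ when $0<t<1$, the expected new cost is at most $(1-\frac1i)F(h)+\frac1iF(h_i)+1/(\eps j)$. Induction completes the proof.
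\end{proof}

\subsection{Testing a Relaxed Solution}

We use the following constants, which are not optimized:
\[
M=\eps^{-54},\qquad\rho_0=M/\eps^3,\qquad\Delta=M/\eps^5,\qquad B=M/\eps^{13}.
\]
Let $Y$ be the polytope of relaxed solutions with $|g|\le|U|/\eps$ and $\sum_ec_e\le1$. It contains $(h^*,|\nabla h^*|)$. Fix $(g,y)\in Y$. As $c_e$ is finite, $y_e\le1/\eps$. Let $\omega(v)=\sum_{e\ni v}(c_e+w_e)$, so that $\omega(U)\le4$.

Apply Lemma~\ref{lem:kpr} with the lengths $y$ and $t=2\rho_0$. Let $H^\circ$ arise by deleting the edges between different parts, and let $F^\circ$ and $C^\circ$ be the costs of the remaining edges. Choose a \emph{center} in each component of $H^\circ$. For a node $v$ with center $z$, let $Q_v$ be a shortest path from $v$ to $z$ in $H$, and write $\bar h(v)=h(v)-h(z)$ for any function $h$. Then $|\bar g(v)|\le y(Q_v)\le\Delta$.

A \emph{force} is a function $\lambda$ with $|\lambda|\le\omega/M$. A \emph{response} is a pair of a height function $h$ with values in $[-B,B]$ and a real function $r$ that vanishes on the centers. Let
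\[
\val(\lambda,h,r)=F^\circ(h)+\eps C^\circ(r)+\lambda\cdot(h+\eps r-\bar g).
\]
The function $r$ will account for heights outside $[-B,B]$. We call $(g,y)$ \emph{good} if there is a finitely supported distribution of responses with $\Ex\val(\lambda,h,r)\le\tau+4\eps$ for every force $\lambda$.

\begin{lemma}\label{lem:test}
In $n^{\mathrm{poly}(1/\eps)}$ time, one can either conclude that $(g,y)$ is good, or find an affine function $\ell$ with $\ell(g,y)\le-\eps$ and $\ell(h^*,|\nabla h^*|)\ge0$.
\end{lemma}
\begin{proof}
For a given force we can minimize $\val$ up to an error of $\eps$. The best $r$ is found by linear programming. For $h$ we use Theorem~\ref{thm:bounded}, with the terms $f_e$ and $\lambda(v)h(v)+B|\lambda(v)|$, whose total weight is at most $2+8B/M$.

Apply Lemma~\ref{lem:ellipsoid} to the polytope of forces. If the computed response has value at most $\tau+3\eps$, return the function $\val(\cdot,h,r)-\tau-4\eps$. Otherwise stop. If we never stop, then for each force one of the computed responses has value below $\tau+4\eps$. By the minimax theorem, $(g,y)$ is good.

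Suppose that we stop at $\lambda$. Let $-\gamma\le0$ be the minimum of $C^\circ(r)+\lambda\cdot r$. For all $h$ with values in $[-B,B]$ we have
\begin{equation}\label{eq:stop}
F^\circ(h)+\lambda\cdot(h-\bar g)-\eps\gamma>\tau+2\eps .
\end{equation}
Taking $h=0$ gives $\eps\gamma\le1+4\Delta/M$, so $\gamma\le5\eps^{-6}$. Linear programming duality yields numbers $z_e$ for the edges of $H^\circ$ such that $\lambda\cdot r=-\sum_ez_e\nabla_er$ for all $r$ vanishing on the centers, and such that the values $\gamma_e=\max_x(z_ex-\varphi_e(x))\ge0$ sum to $\gamma$. For all such $r$ it follows that
\begin{equation}\label{eq:tail}
-\lambda\cdot r\le C^\circ(r)+\sum_{e:\,\nabla_er\ne0}\gamma_e .
\end{equation}
Define
\[
\ell(g',y')=\sum_{e=uv\in H^\circ}(\gamma_e+w_e)\frac{y'(Q_u)+y'(Q_v)}B+\lambda\cdot(\overline{g'}-\bar g)-2\eps .
\]
Then $\ell(g,y)\le(\gamma+1)\,2\Delta/B-2\eps\le-\eps$.

Now split $\overline{h^*}=h+r$ with $h=\med(-B,\overline{h^*},B)$. Call an edge $uv$ of $H^\circ$ \emph{far} if $r(u)\ne0$ or $r(v)\ne0$. For such an edge, $\var(h^*,Q_u)+\var(h^*,Q_v)>B$. Both $h$ and $r$ are non-decreasing functions of $\overline{h^*}$, so their gradients never have opposite signs. As $\varphi_e$ is convex with $\varphi_e(0)=0$, we get $C^\circ(h)+C^\circ(r)\le C^\circ(h^*)$. Moreover, $\nabla_eh=\nabla_eh^*$ on the edges that are not far. From~\eqref{eq:stop} and~\eqref{eq:tail} we obtain
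\begin{align*}
\tau+2\eps&<F^\circ(h)-\lambda\cdot r+\lambda\cdot(\overline{h^*}-\bar g)\\
&\le F(h^*)+\sum_{e\text{ far}}(\gamma_e+w_e)+\lambda\cdot(\overline{h^*}-\bar g).
\end{align*}
Since $F(h^*)\le\tau$, this shows $\ell(h^*,|\nabla h^*|)\ge0$.
\end{proof}

\begin{lemma}\label{lem:good}
If $(g,y)$ is good, then some height function within distance $B-1$ of $g/(1+\eps)$ at every node has cost at most $\tau+O(\eps)$.
\end{lemma}
\begin{proof}
Let $(h,r)$ be the random response. The force $0$ and the force maximizing $\Ex\val$ give
\[
\Ex F^\circ(h)+\eps\,\Ex C^\circ(r)\le\tau+4\eps,\qquad\omega\cdot|\Ex h+\eps\,\Ex r-\bar g|\le2M .
\]
Take $m=\eps^{-26}$ independent samples of $h$. At each node, the expected distance of their average from $\Ex h$ is at most $B/\sqrt m=M$. By (F3) and convexity, $\Ex r$ has a rounding $r'$ with $F^\circ(r')\le\Ex C^\circ(r)+1$. Apply Lemma~\ref{lem:mix} in $H^\circ$ to the samples and $\eps m$ copies of $r'$, with $j=m/\eps^2$. Here $kj\le2M$ and $k/(\eps j)\le2\eps$. On the component of each center $z$, add $\lfloor g(z)/(1+\eps)\rfloor$ to the result. We obtain a random height function $h'$ with
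\begin{equation}\label{eq:close}
\Ex F^\circ(h')\le\tau+O(\eps),\qquad\Ex\;\omega\cdot\Bigl|h'-\frac g{1+\eps}\Bigr|=O(M).
\end{equation}

It remains to restore the deleted edges. Let $\rho(v)$ be the minimum of $\rho_0$ and the distance from $v$ to the nearest end of a deleted edge. With an independent uniform $\xi$, let
\[
p=\Bigl\lfloor\frac{g-\eps\rho}{1+\eps}+\xi\Bigr\rfloor,\qquad q=\Bigl\lfloor\frac{g+\eps\rho}{1+\eps}+\xi\Bigr\rfloor,\qquad h''=\med(p,h',q).
\]
Then $h''$ is within $\rho_0+1\le B-1$ of $g/(1+\eps)$. Write $J_e=[-y^-,y^+]$, where $y^\pm\ge0$. We have
\[
\nabla_eg+\eps y_e=(1+\eps)y^+-(1-\eps)y^-\le(1+\eps)y^+,
\]
and symmetrically $\nabla_eg-\eps y_e\ge-(1+\eps)y^-$. So the gradients of the two functions being rounded lie in $J_e$. By (F3), $\Ex[\varphi_e(\nabla p)+\varphi_e(\nabla q)]\le2c_e$.

Call a node $v$ \emph{bad} if $\rho(v)<\rho_0$ or $|h'(v)-g(v)/(1+\eps)|>\eps\rho_0/3$. This does not depend on $\xi$. If $\rho(v)<\rho_0$, the ball of radius $2\rho_0$ around $v$ meets two parts. By Lemma~\ref{lem:kpr} and~\eqref{eq:close}, the expected $\omega$-weight of the bad nodes is thus $O(\eps^2)$. At all other nodes $h''=h'$.

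Consider an edge $e$ with a bad end. If $e$ belongs to $H^\circ$, then by (F2) its expected cost under $h''$ exceeds its cost under $h'$ by at most $2c_e+w_e$. If $e$ was deleted, then both ends are bad and satisfy $h''=p=q$, so its expected cost is at most $2c_e+w_e$. Hence $\Ex F(h'')\le\Ex F^\circ(h')+O(\eps^2)$.
\end{proof}

\subsection{Putting Things Together}

\begin{theorem}\label{thm:flow}
Given a feasible planar network of encoding size $n$ with non-convexity $\Omega$, a feasible integer flow of cost at most $\OPT+\eps\Omega$ can be computed in $n^{\mathrm{poly}(1/\eps)}$ time.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:ellipsoid} to $Y$ with the test of Lemma~\ref{lem:test}, whose answers have coefficients bounded by $\mathrm{poly}(1/\eps)$. Stop when the test reports a good point. For the correct $\tau$, all answers are nonnegative at $(h^*,|\nabla h^*|)\in Y$, so we must stop at some $(g,y)$.

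The gradients of $g/(1+\eps)$ lie in the intervals $J_e$. By (F3), we can find a rounding $g_0$ of this function with $C(g_0)\le1$. By Lemma~\ref{lem:good}, some $h$ with values in $[-B,B]$ has $F(g_0+h)\le F(h^*)+O(\eps)$. We apply Theorem~\ref{thm:bounded} with $\eta=\eps$ to $h\mapsto F(g_0+h)$, for which $\Gamma\le3$. Output the best result over all $\tau$, and rescale $\eps$.
\end{proof}

The problem \textsc{Orthogonal 01-Embeddability} asks for an orthogonal drawing of a plane graph of maximum degree~4 in which the edges of a given set $E_1$ have exactly one bend and the others have none. It is NP-complete~\cite{bbr}. In Tamassia's network, give the arcs for $E_1$ the interval $[-1,1]$, with cost~1 at~0 and cost~0 otherwise, and allow no flow across the other edges. This yields the following.

\begin{corollary}
Fix $\eps>0$. For a positive instance of \textsc{Orthogonal 01-Embeddability}, one can compute in polynomial time a drawing that meets all requirements, except that at most $\eps|E_1|$ edges of $E_1$ are straight.
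\end{corollary}

\section{Kandinsky Bend Minimization}\label{sec:kandinsky}

Let $G$ be a plane graph with $n$ vertices, and let $\OPT$ be its minimum number of bends. Call a vertex \emph{large} if its degree is at least~5 and \emph{small} otherwise. Let $\Sigma$ be the sum of the degrees of the large vertices. A vertex of degree $d$ has at least $d-4$ angles of $0^\circ$, and a close bend satisfies~\eqref{eq:zero} for at most one angle. Hence $\Sigma\le5\,\OPT$. Moreover, $\OPT=O(n^2)$, since for any configurations, \eqref{eq:face} can be satisfied with center rotations along a spanning tree of the dual.

We start from Tamassia's planar network. It has a node with supply~4 for each vertex and a node for each face. For each angle, an arc from the vertex to the face carries the effective angle. For each edge, an arc between the incident faces carries the center rotation $x$ at cost $|x|$, with a sufficiently large interval of length $O(n^2)$. The demands of the faces express~\eqref{eq:face}. We now modify the network at the vertices. To obtain a relative error, small vertices must not contribute to the non-convexity.

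We will use the following exchange. \emph{Directions} for the effective angles at a vertex are integers $\theta_i$ with $\theta_{i+1}-\theta_i=\beta_i$, where $\theta_{d+1}=\theta_1+4$. Suppose that we replace the effective angles by others, with directions $\theta_i'$. Adding $\theta_i-\theta_i'$ to the center rotation of $e_i$ on the side of angle $i$ restores~\eqref{eq:face}. This \emph{redirection} adds at most $\sum_i|\theta_i-\theta_i'|$ bends.

\subsection{Small Vertices}

At a small vertex, each angle arc gets the interval $[-1,4]$ and the convex cost $\max(0,1-\beta)$. By the \emph{total cost} we mean the cost at the vertex (close bends or arc costs) plus the absolute center rotations.

\begin{lemma}\label{lem:small}
At a small vertex, a configuration can be turned into a flow on the angle arcs, and vice versa, preserving~\eqref{eq:face} and without increasing the total cost.
\end{lemma}
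\begin{proof}
Given a configuration, keep for each angle of $0^\circ$ one close bend that satisfies~\eqref{eq:zero}, and move all other close bends into the center rotations. Let $o_i\le2$ be the number of kept bends with rotation $+1$ on the side of angle $i$. Then $\beta_i=\max(\alpha_i,1)-o_i\in[-1,4]$. The arcs cost at most $\sum_io_i$, which is the number of kept bends.

Conversely, consider a flow. While an angle with $\beta_i\le0$ is next to one with $\beta_j\ge2$, move one unit from the latter to the former. This redirection adds at most one bend and lowers the arc costs by~1. If all $\beta_i\ge1$ in the end, we take $\alpha=\beta$ and no close bends. Otherwise some $\beta_j\ge2$ remains, because the sum is $4\ge d$. Then $d=4$, and up to a cyclic shift $\beta$ is $(0,1,2,1)$ or $(-1,1,3,1)$, with cost~1 or~2. The first is realized by $\alpha=(1,0,2,1)$ and $t=(0,-1,0,0)$. The second is realized by $\alpha=(1,0,3,0)$ and $t=(1,-1,0,0)$.
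\end{proof}

\subsection{Large Vertices}

Let $\mu=1/\eps\ge5$ be an integer. At a large vertex of degree $d$, split $e_1,\dots,e_d$ into $k=\min(d,\mu)$ nonempty \emph{blocks} of at most $\lceil d/\mu\rceil$ consecutive edges. A configuration is \emph{uniform} if, within each block, all angles are $0^\circ$ and all values $t_i$ are equal.

\begin{lemma}\label{lem:uniform}
There are at most $3\mu^{12}$ uniform configurations. Every configuration can be replaced by a uniform one at the expense of $O(\eps d)$ bends.
\end{lemma}
\begin{proof}
Choose integers $\sigma_i$ with $\sigma_{i+1}-\sigma_i=\alpha_i$, and let $u_i=3\sigma_i+t_i$. Then $u_{d+1}=u_1+12$, and the values $\sigma_i+t_i$ are directions. The conditions $\alpha_i\ge0$ and~\eqref{eq:zero} say exactly that the sequence $u$ is non-decreasing and never repeats a multiple of~3. A uniform configuration is determined by $u_1\bmod3$ and the positions of the twelve unit increments among the $k$ block boundaries. This gives the count.

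If $d\le\mu$, every configuration is uniform. Otherwise, $u$ is non-constant on at most twelve blocks, each with at most $2\eps d$ edges. On each of them, replace $u$ by one value between its first and its last value that is not a multiple of~3. The result is a uniform configuration. Each affected direction changes by at most~6, so each affected edge receives at most seven additional bends.
\end{proof}

In a uniform configuration the effective angles inside a block are~0, so we delete their arcs. The other $k$ angle arcs get the interval $[-2,6]$ and cost~0. We replace the node of the vertex by a directed cycle $v_1,\dots,v_k$. The angle arc following block $j$ starts at $v_j$, and $v_k$ has the supply~4. The network remains planar. If $x_j$ is the flow on the cycle arc entering $v_j$, then assigning $x_1-x_j$ to the edges of block $j$ gives directions.

Number the uniform configurations $r=1,2,\dots$. Let $\theta_j^r$ be the direction of block $j$ in configuration $r$, normalized by $\theta^r_1=0$. Then $\theta_j^r\in[-2,6]$. The cycle arc entering $v_j$ gets the interval $[0,80\mu^{12}]$. We call $20r-\theta^r_j$ its \emph{code} for $r$. The cost of this code is the number of close bends of block $j$ in configuration $r$. Every value that is not a code costs $7\mu d$.

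\begin{lemma}\label{lem:large}
At a large vertex, a uniform configuration can be turned into a flow on the cycle and the angle arcs, and vice versa, preserving~\eqref{eq:face} and without increasing the total cost.
\end{lemma}
\begin{proof}
For configuration $r$, put its codes on the cycle arcs. Conversely, consider a flow. We have $|x_j-x_{j+1}|\le6$ for $j<k$, whereas codes for different configurations differ by at least~12. So if all $x_j$ are codes, they belong to the same configuration, which has the given effective angles and cost. Otherwise the cycle costs at least $7\mu d$. The directions $x_1-x_j$ have absolute value at most $6(\mu-1)$. Redirecting to any uniform configuration thus adds at most $6\mu d$ bends, and that configuration has at most $d$ close bends.
\end{proof}

\subsection{Putting Things Together}

\begin{theorem}\label{thm:kandinsky}
For every plane graph with $n$ vertices and every $\eps>0$, a Kandinsky representation with at most $(1+\eps)\OPT$ bends can be computed in $n^{\mathrm{poly}(1/\eps)}$ time.
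\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:small}--\ref{lem:large}, the network has a flow of cost at most $\OPT+O(\eps)\Sigma$. Conversely, every flow yields a representation whose number of bends is at most its cost. Only the cycle arcs are non-convex. A large vertex of degree $d$ has at most $\mu$ of them, each with $w_e=7\mu d$ and $|I_e|=80\mu^{12}$. Thus $\Omega=O(\mu^{14}\Sigma)$. Theorem~\ref{thm:flow} with precision $\eps^{15}$ gives a representation with $\OPT+O(\eps)\Sigma$ bends. Since $\Sigma\le5\,\OPT$, rescaling $\eps$ proves the theorem.
\end{proof}

\section{Conclusion}

Bend minimization in the Kandinsky model can be approximated arbitrarily well in polynomial time. The underlying result applies to every planar flow problem with tabulated arc costs. It meets all capacities and demands exactly, and its error is charged only to the non-convex arcs.

The exponent of our running time is a polynomial of large degree in $1/\eps$, so the algorithm is not practical. Is there a scheme with running time $f(\eps)\cdot n^{O(1)}$? Our redirections may also put several bends on one edge, so we leave open whether an approximation scheme exists when each edge may have at most one bend.

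\end{document}
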